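# Large deviations and universality for randomly connected neural networks without moment or short-time assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatially extended networks of noisy neurons with delays and independent random weights. We prove the full averaged large deviation principle for the empirical measure, on every time interval and for every bounded measurable state-dependent interaction, assuming only a central limit condition on the rows of the weight matrix. The rate function is the one found by Cabana and Touboul for Gaussian weights. For an arbitrary infinitely divisible limit of the row sums, we prove that the mean-field equation has a unique solution and that the empirical measure converges to it exponentially fast. The full large deviation principle then holds if the delays are bounded below. In particular, we prove the three limit theorems in Touboul's 2026 formulation of the Geman–Hwang conjecture, including the α-stable one for all α ∈ (0,2), and we decide its quenched part.

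## 1. Introduction

Consider $N$ neurons at i.i.d. positions $r_i$, with

$$dX^i_t=\Big(f(r_i,t,X^i_t)+\sum_{j=1}^N J_{ij}\,S\big(X^i_t,X^j_{t-\tau(r_i,r_j)}\big)\Big)dt+\lambda(r_i)\,dB^i_t,\qquad J_{ij}=\frac{\bar J(r_i,r_j)}N+\sigma(r_i,r_j)\,\eta_{ij}.\tag{1.1}$$

Here $f$ is Lipschitz, $S,\bar J,\sigma,\tau$ are bounded, and $\lambda\ge\lambda_*>0$. Let $\hat\mu_N=\frac1N\sum_i\delta_{(X^i,r_i)}$.

### Known results

*Gaussian weights*, $\eta_{ij}\sim\mathcal N(0,1/N)$. Following Ben Arous and Guionnet [BG, G], Cabana and Touboul [CT1] treat $S(x,y)=S(y)$ with Lipschitz coefficients. They prove a large deviation upper bound on compact sets, tightness, and convergence of $\hat\mu_N$. They note that a full large deviation principle (LDP) holds if $T<\lambda_*^2/(2\|\sigma\|_\infty^2\|S\|_\infty^2)$. State-dependent interactions are treated in [CT2], for short times only. Faugeras, MacLaurin and Tanré [FMT] prove a full LDP for all $T$ for Hopfield networks with Gaussian, possibly correlated, weights, without delays or state dependence.

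*Non-Gaussian weights of variance $1/N$.* The results known to us in continuous time are laws of large numbers (see [MS] for discrete time).

- Dembo, Lubetzky and Zeitouni [DLZ] treat linear interactions and weights with exponential tails. Building on this, Faugeras and Tanré [FT] treat Hopfield-like networks.
- Arnese and Hu [AH] obtain rates for linear interactions: averaged ones for sub-Gaussian weights, and quenched ones under a $T_2$ inequality.
- Touboul [T] proves averaged convergence for nonlinear interactions $S(y)$ and sub-Gaussian weights.

*The conjecture.* In [T, §2.1], Touboul extends a conjecture of Geman and Hwang. Part (A) predicts the limit of $\hat\mu_N$ in three regimes:

1. the row sums $\sum_jJ_{ij}$ converge to a constant;
2. they converge to a nondegenerate Gaussian law;
3. the weights have symmetric tails of index $\alpha\in(0,2)$.

Part (B) concerns the laws of individual neurons given the weights. In [T], regime 1 is proved under slightly more than a second moment, and regime 2 for sub-Gaussian weights. In regime 3 convergence is left open, and uniqueness for the limit equation is proved for $\alpha\ge1$ and affine $f$.

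For sparse graphs, limit theorems and LDPs based on local convergence are in [LRW, BOPR].

### What is new

1. **The full LDP for all $T$, and its universality.** It holds under Lindeberg's condition, and for i.i.d. weights whenever the row sums have a Gaussian limit. The interaction may be state-dependent and merely measurable, and the topology is the strong one. Already for Gaussian weights this removes the time restrictions of [CT1, CT2].
2. **All universality classes.** For every infinitely divisible limit of the row sums, we prove uniqueness of the mean-field limit, exponential convergence, and the upper bound on all closed sets. The full LDP holds if $\inf\tau>0$. For i.i.d. weights our hypothesis is also necessary.
3. **The conjecture of [T].** Part (A) holds in all three regimes. Part (B) holds in regimes 1 and 3. In regime 2 it holds if and only if the limiting mean firing rate vanishes identically.

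We use nondegenerate noise and bounded interactions throughout, and we do not obtain explicit rates as in [AH].

The Girsanov approach, the map $\mu\mapsto Q_\mu$ and the use of replicas come from [BG, G]. Freezing the interaction in time is used in [BG, DLZ], and switching off a set of rows in [DLZ]. Our main device is a dimension-free inequality (Lemma 4), which transfers superexponential estimates to the coupled system for any $T$. We combine it with the fact that a row of weights is sub-Gaussian on the event that its Euclidean norm is bounded (Lemma 5).

## 2. Setting and results

### The network

Fix $T>0$, $\bar\tau\ge0$, $d\ge1$ and a Polish space $D$. Let $E=C([-\bar\tau,T],\mathbb R^d)\times D$, with points $z=(x,r)$ and filtration $\mathcal F_t=\sigma(r,\,x_s:s\le t)$. Let $P$ be a probability on $E$ under which some adapted continuous process $W$ is a standard $d$-dimensional $(\mathcal F_t)$-Brownian motion. Let

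$$a,b:[0,T]\times E\times E\to\mathbb R^d$$

be bounded and predictable for $(\mathcal F_t\otimes\mathcal F_t)$.

For (1.1), $P$ is the law of an uncoupled neuron together with its position, and

$$W_t=\frac{x_t-x_0-\int_0^tf(r,s,x_s)ds}{\lambda(r)},\qquad (a_t,b_t)(z,z')=\big(\bar J(r,r'),\sigma(r,r')\big)\,\frac{S(x_t,x'_{t-\tau(r,r')})}{\lambda(r)}.$$

No continuity of $S,\bar J,\sigma,\tau$ is needed. The bounded-spin dynamics of [BG, DLZ] is also of this form.

Write $\|G\|^2=\int_0^T|G_t|^2dt$ and $\mathcal E(G)=\exp(\int_0^TG\cdot dW-\frac12\|G\|^2)$.

Under $\mathbb P=\mathbb P_N$, let $\mathbf z=(z^1,\dots,z^N)$ have law $P^{\otimes N}$. Given $\mathbf z$, let the real variables $\eta_{ij}$ be independent, with characteristic functions $\phi_{ij}$ depending only (and measurably) on $N,i,j$ and the positions $\mathbf r$. The processes $W^i=W(z^i)$ are independent Brownian motions for $\mathcal G_t=\sigma(\eta)\vee\mathcal F_t^{\otimes N}$. Set

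$$G^i_t=\sum_{j=1}^N\Big(\frac1Na_t(z^i,z^j)+\eta_{ij}b_t(z^i,z^j)\Big),\qquad L_i=e^{\int_0^TG^i\cdot dW^i-\frac12\|G^i\|^2},\qquad\mathbb Q=\prod_{i=1}^NL_i\cdot\mathbb P .$$

Given $\eta$ the drifts are bounded. So $\mathbb Q=\mathbb P$ on $\mathcal G_0$, and the $B^i=W^i-\int_0^\cdot G^i_s\,ds$ are independent Brownian motions under $\mathbb Q$. Thus $\mathbb Q$ is the joint law of the disorder and the network. Put $\hat\mu_N=\frac1N\sum_i\delta_{z^i}$.

### The weights

**Hypothesis (W).** There is $\psi:\mathbb R\to\mathbb C$ such that, for every $u>0$,

$$e_N(u):=\sup_{\mathbf r}\max_i\sum_{j=1}^N\sup_{|\theta|\le u}\Big|\phi_{ij}(\theta)-1-\frac{\psi(\theta)}N\Big|\longrightarrow0 .$$

Then $\psi$ is the locally uniform limit of $\sum_j(\phi_{1j}-1)$. Hence $\psi$ is continuous, $\psi(0)=0$, and $e^{t\psi}$ is a characteristic function for every $t\ge0$.

Two families of examples satisfy (W).

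- *I.i.d. weights.* If for each $N$ the $\eta_{ij}$ are i.i.d. and independent of $\mathbf r$, then (W) is equivalent to convergence in law of $\sum_j\eta_{1j}$, and $e^\psi$ is the limiting characteristic function [F, §XVII.1]. This includes Gaussian and stable domains of attraction and sparse directed graphs with arbitrary edge weights.
- *Lindeberg arrays.* Suppose that, given $\mathbf r$, the $\eta_{ij}$ have mean $0$ and variance $1/N$, and that each row satisfies Lindeberg's condition uniformly in $i$ and $\mathbf r$. Then (W) holds with $\psi=-\theta^2/2$, because $|e^{\mathrm ix}-1-\mathrm ix+x^2/2|\le x^2\wedge|x|^3$.

### The rate function

Let $\mathcal M$ be the set of probabilities on $E$. For $\mu\in\mathcal M$, let $\Lambda$ be the process indexed by bounded measurable functions on $E$ with

$$\mathbf E_\Lambda\exp\Big(\mathrm i\sum_l\theta_l\Lambda(h_l)\Big)=\exp\int\psi\Big(\sum_l\theta_lh_l\Big)d\mu .$$

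This is the usual independently scattered random measure with control measure $\mu$. Take $z\sim P$ independent of $\Lambda$ and define

$$G^\mu_t(z)=\int a_t(z,z')\,\mu(dz')+\Lambda\big(b_t(z,\cdot)\big),\qquad q_\mu(z)=\mathbf E_\Lambda\,\mathcal E(G^\mu),\qquad Q_\mu=q_\mu P.\tag{2.1}$$

Lemma 7 shows that $Q_\mu$ is a well-defined probability. It is the law of one neuron driven by the random input $G^\mu$. With $I$ denoting relative entropy, set

$$H(\mu)=I(\mu\,|\,Q_\mu).$$

Give $\mathcal M$ the *strong topology* (also called the τ-topology), generated by the maps $\mu\mapsto\int g\,d\mu$ with $g$ bounded and measurable. Below, $F\subset\mathcal M$ is any set for which the events $\{\hat\mu_N\in F\}$ are measurable. The same statements in the weak topology follow.

**Theorem 1.** *Assume (W), and let $T$ be arbitrary.*

*(i) The equation $\mu=Q_\mu$ has exactly one solution $Q\in\mathcal M$. It is the unique zero of $H$.*

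*(ii) We have*
$$\limsup_N\frac1N\log\mathbb Q(\hat\mu_N\in F)\le-\inf_{\overline F}H .$$
*The left side is strictly negative if $Q\notin\overline F$.*

*(iii) We have*
$$\liminf_N\frac1N\log\mathbb Q(\hat\mu_N\in F)\ge-\inf\{H(\mu):\mu\in F^\circ,\ I(\mu|P)<\infty\}.$$

*(iv) The full LDP holds, with speed $N$ and good rate function $H$, in each of the following cases.*

- **(Gauss)** *$\psi(\theta)=\mathrm im\theta-\varsigma^2\theta^2/2$ with $m\in\mathbb R$ and $\varsigma\ge0$.*
- **(Delay)** *For some $\tau_0>0$, $(a_t,b_t)(z,\cdot)$ is $\mathcal F_{(t-\tau_0)^+}$-measurable for all $t,z$.*

*In case (Gauss), $H(\mu)=I(\mu|P)-\int\log q_\mu\,d\mu$ if $I(\mu|P)<\infty$, and $H(\mu)=\infty$ otherwise.*

For (1.1) with $\psi=-\theta^2/2$, the last formula is the rate function of [CT1]. Condition (Delay) holds in (1.1) if $\inf\tau>0$. Outside these two cases we do not claim the lower bound at measures with $I(\mu|P)=\infty$.

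**Corollary 2.**

*(a) Under (W), $\hat\mu_N\to Q$ weakly almost surely, however the systems of different sizes are coupled. For each $F$, the upper bound in (ii) holds for the quenched laws $\mathbb Q(\cdot\,|\,\eta,\mathbf r)$, for almost every realization of the disorder.*

*(b) If moreover $\mathbf z$ is exchangeable under $\mathbb Q$, then $\mathbb E_{\mathbb Q}\prod_{l\le n}g_l(z^l)\to\prod_{l\le n}\int g_l\,dQ$ for all bounded measurable $g_1,\dots,g_n$.*

*(c) For i.i.d. weights independent of $\mathbf r$, (W) is necessary and sufficient for $\hat\mu_N$ to converge weakly in probability to a deterministic limit for all $P,a,b$. These limits determine $\psi$.*

The network of [T] is

$$dX^i_t=\Big(f(X^i_t)+\sum_jJ_{ij}S(X^j_t)\Big)dt+\lambda\,dB^i_t,\tag{2.2}$$

with i.i.d. initial values. We assume that $f$ is Lipschitz, $\lambda>0$, and $S\not\equiv0$ is bounded and continuous.

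**Theorem 3.** *In (2.2), let the $J_{ij}$ be i.i.d. for each $N$. Suppose that $\sum_jJ_{1j}$ converges in law, with limiting characteristic function $e^\psi$.*

*(A) There is a unique law $Q$ of a process solving $dX_t=(f(X_t)+U_t)dt+\lambda\,dB_t$ with the given initial law, where the measurable process $U$ is independent of $(X_0,B)$ and*
$$\mathbf E\,e^{\mathrm i\sum_l\theta_lU_{t_l}}=\exp\int\psi\Big(\sum_l\theta_lS(x_{t_l})\Big)Q(dx).$$
*The empirical measure converges to $Q$ as in Theorem 1(ii) and Corollary 2.*

*(B) For each $n$, the law of $(X^1,\dots,X^n)$ given $J$ converges in distribution to $\Theta_1\otimes\dots\otimes\Theta_n$, where the $\Theta_l$ are i.i.d. random probabilities with mean $Q$. We have $\Theta_1=Q$ almost surely if and only if (Gauss) holds and $\varsigma\int S(x_t)\,Q(dx)=0$ for all $t\le T$.*

The three regimes of [T] correspond to $\psi=\mathrm im\theta$, $\psi=\mathrm im\theta-\varsigma^2\theta^2/2$ and $\psi=\mathrm im\theta-c_\alpha|\theta|^\alpha$. Part (B) gives the conjectured self-averaging in regime 1, and the conjectured factorization with random marginals in regime 3. In regime 2, the conjectured self-averaging fails for every positive sigmoid. It holds when $f$ and $S$ are odd and the initial law is symmetric, since $Q$ is then symmetric by uniqueness.

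**Conventions.** Rescaling $\eta$, we assume that the coordinates of $b$ are bounded by $1$ and those of $a$ by some $\bar a\ge1$. Put $\Psi(u)=\sup_{|\theta|\le u}|\psi(\theta)|$, so that $\Psi(u)\to0$ as $u\to0$. We use the Donsker–Varadhan formula [DZ, Lemma 6.2.13]:

$$\int g\,d\nu\le I(\nu|\pi)+\log\int e^g\,d\pi\tag{2.3}$$

for $g$ nonnegative or $\nu$-integrable, and $I(\nu|\pi)$ is the supremum of $\int g\,d\nu$ over bounded $g$ with $\int e^gd\pi=1$. Stochastic integrals are unchanged by absolutely continuous changes of measure and by independent enlargements of the filtration.

## 3. Two estimates

The first lemma is a quantitative form of a classical martingale criterion [LS, §6.2]. Related entropy–Gronwall arguments are used for McKean–Vlasov equations in [L].

**Lemma 4.** *Let $W$ be a Brownian motion of any dimension on a filtered space $(\Omega,(\mathcal G_t),\mathbf P)$. Let $G$ be predictable, with $\mathbf E\,e^{c|G_t|^2}\le e^m$ for all $t\le T$ and some $c>0$. Then for all $\Gamma\in\mathcal G_T$,*

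$$\mathbf E[\mathcal E(G)1_\Gamma]\le e^{m/2}\,\mathbf P(\Gamma)^\vartheta,\qquad\vartheta=\tfrac12e^{-T/c}.$$

*Proof.* By truncation and Fatou's lemma we may assume that $G$ is bounded. Let $\mathbf Q=\mathcal E(G)\mathbf P$ and $B=W-\int G\,dt$. Assume $\mathbf Q(\Gamma)>0$, and put $R=\mathbf Q(\cdot|\Gamma)$ and $\ell=I(R|\mathbf Q)=-\log\mathbf Q(\Gamma)$. Let $h(t)<\infty$ be the entropy of $R$ relative to $\mathbf P$ on $\mathcal G_t$. Then

$$h(t)\le\ell+\mathbf E_R\Big[\int_0^tG\cdot dB-\frac12\int_0^t|G_s|^2ds\Big]+\int_0^t\mathbf E_R|G_s|^2ds .$$

The exponential of the bracket has $\mathbf Q$-mean one, so by (2.3) the middle term is at most $\ell$. By (2.3) on $\mathcal G_s$, we have $c\,\mathbf E_R|G_s|^2\le h(s)+m$. Gronwall's lemma gives $h(T)+m\le(2\ell+m)e^{T/c}$. Since $R(\Gamma)=1$, we have $-\log\mathbf P(\Gamma)\le h(T)$. Therefore $\ell\ge-\vartheta\log\mathbf P(\Gamma)-m/2$. ∎

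**Lemma 5.** *Let $\eta_1,\dots,\eta_n$ be independent, with characteristic functions $\phi_j$. Put $\chi_j(u)=\sup_{|\theta|\le u}|1-\phi_j(\theta)|$ and $\chi=\sum_j\chi_j$. Let $K\ge1$ and $A=\{\sum_j\eta_j^2\le K^2\}$.*

*(a) $\mathbf P(A^c)\le7\chi(1/K)$.*

*(b) If $\chi(1/K)\le1/28$, $v\in[-1,1]^n$ and $|m|\le K$, then $\mathbf E\big[e^{(m+v\cdot\eta)^2/(32K^2)}1_A\big]\le4$.*

*(c) For vectors $h_j$ in a Hilbert space,*
$$\mathbf E\Big[\Big\|\sum_j\eta_jh_j\Big\|^21_A\Big]\le225K^2\big(1+\chi(1)\big)\sum_j\chi_j(1)\|h_j\|^2 .$$

*Proof.* Since $1\wedge x^2\le7\int_0^1(1-\cos sx)\,ds$, every real random variable $Y$ satisfies

$$\mathbf E[1\wedge(Y/K)^2]\le7\sup_{|\theta|\le1/K}|1-\mathbf Ee^{\mathrm i\theta Y}|.\tag{3.1}$$

(a) Use (3.1) and $1_{A^c}\le\sum_j1\wedge(\eta_j/K)^2$.

(b) Let $\eta'$ be an independent copy of $\eta$, and let $A'=\{|\eta'|\le K,\ |v\cdot\eta'|\le K\}$. For $|\theta|\le1/K$ we have $|1-\prod_j\phi_j(\theta v_j)|\le\chi(1/K)$. So (a) and (3.1) give $\mathbf P(A')\ge1/2$.

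Put $Y=v\cdot(\eta-\eta')$. On $A\cap A'$ we have $|\eta-\eta'|\le2K$ and $(m+v\cdot\eta)^2\le2Y^2+8K^2$. Given the numbers $|\eta_j-\eta_j'|$, the variable $Y$ is a Rademacher sum of variance at most $|\eta-\eta'|^2$. A Rademacher sum of variance at most $4K^2$ satisfies $\mathbf Ee^{Y^2/(16K^2)}\le\sqrt2$. So the expectation in (b) is at most $2\sqrt2\,e^{1/4}<4$.

(c) Let $\bar\eta_j=\eta_j1_{|\eta_j|\le K}$. From (3.1) and $|x1_{|x|\le K}-\sin x|\le2K(1\wedge x^2)$ we get

$$\mathbf E\bar\eta_j^2\le7K^2\chi_j(1),\qquad|\mathbf E\bar\eta_j|\le15K\chi_j(1).\tag{3.2}$$

On $A$ we have $\eta=\bar\eta$. By independence, $\mathbf E\|\sum\bar\eta_jh_j\|^2\le(\sum|\mathbf E\bar\eta_j|\,\|h_j\|)^2+\sum\mathbf E\bar\eta_j^2\,\|h_j\|^2$. Apply (3.2) and Cauchy–Schwarz. ∎

On a filtered space carrying a $d$-dimensional Brownian motion, call $G_t=m_t+\sum_{j\le n}\eta_jv_{j,t}$ a *field with defect $e$* if:

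- the $\eta_j$ are known at time $0$;
- $m$ and the $v_j$ are predictable, with coordinates bounded by $\bar a$ and $1$ respectively;
- given some σ-field $\mathcal Z$ containing the paths of $m$ and the $v_j$, the $\eta_j$ are independent and $\chi(u)\le\Psi(u)+e$ for $u\le1$.

By (W), $G^i$ is a field with defect $e_N(1)$, with $\mathcal Z=\sigma(\mathbf z)$.

Given $\delta\in(0,1/4]$, choose $K\ge\bar a$ with $7\Psi(1/K)<\delta$, and put $c=1/(32dK^2)$. By Lemma 5(a,b) and convexity over the $d$ coordinates, every field with small enough defect satisfies

$$\mathbf P(A^c\,|\,\mathcal Z)\le\delta,\qquad\mathbf E\big[e^{c|G_t|^21_A}\,\big|\,\mathcal Z\big]\le5\quad(t\le T).\tag{3.3}$$

**Lemma 6.** *Let $G^{(n)}$ be fields with defects tending to $0$. Then the variables $\mathcal E(G^{(n)})$ are uniformly integrable. If $\tilde G^{(n)}$ is another such sequence on the same spaces and $\|G^{(n)}-\tilde G^{(n)}\|\to0$ in probability, then $\mathbf E|\mathcal E(G^{(n)})-\mathcal E(\tilde G^{(n)})|\to0$.*

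*Proof.* A field is bounded given $\eta$, so $\mathcal E(G)$ has conditional mean one given time $0$. By (3.3), and Lemma 4 applied to $G1_A$,
$$\mathbf E[\mathcal E(G^{(n)})1_\Gamma]\le\delta+\sqrt5\,\mathbf P(\Gamma)^{\vartheta}$$
for large $n$ and all $\Gamma$, where $\vartheta=\vartheta(\delta)>0$. This proves uniform integrability.

By (3.3), the norms $\|G^{(n)}\|$ are tight. Hence $\log\mathcal E(G^{(n)})-\log\mathcal E(\tilde G^{(n)})\to0$ in probability, and the second claim follows from the first. ∎

## 4. One neuron

### Construction of $Q_\mu$

Call a kernel *simple* if it is a finite linear combination of indicators of sets $(s,t]\times\Gamma\times\Gamma'$ with $\Gamma,\Gamma'\in\mathcal F_s$. These sets generate the predictable σ-field on $(0,T]$. So for each $\mu$ there are simple kernels $a^k,b^k$, with the same bounds as $a,b$, such that

$$\Delta_k(z,z'):=\|(a-a^k)(z,z')\|^2+\|(b-b^k)(z,z')\|^2\to0\quad\text{in }L^1(P\otimes\mu).$$

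The $\Delta_k$ are uniformly bounded, so a sequence chosen for $\mu=P$ works for all $\mu\ll P$. After Lemma 7 we fix such a sequence. A superscript $k$ denotes an object built from $(a^k,b^k)$. For simple kernels, (2.1) involves only finite sums.

**Lemma 7.** *The processes $G^{\mu,k}$ converge in probability, for the norm $\|\cdot\|$, to a predictable version $G^\mu$ of (2.1). Moreover $q^k_\mu\to q_\mu$ in $L^1(P)$, and $q_\mu$ is a strictly positive probability density. Also $Q_\mu=P$ on $\mathcal F_0$.*

*Proof.* Take a finite partition $(E_l)$ of $E$ such that the kernels of orders $k$ and $k'$ depend on $z'$ only through its cell. The variables $\Lambda(1_{E_l})$ are independent, and $|1-e^{\mu(E_l)\psi}|\le\mu(E_l)|\psi|$. So $G^{\mu,k}$ is a field with defect $0$, and Lemma 5(a,c) gives

$$\mathbf P\big(\|G^{\mu,k}-G^{\mu,k'}\|>\zeta\big)\le7\Psi(1/K)+C_K\zeta^{-2}\int(\Delta_k+\Delta_{k'})\,d(P\otimes\mu).$$

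The sequence is therefore Cauchy in probability. Its limit is predictable and does not depend on the approximation. It agrees with (2.1) for almost every $(t,z)$, because $\Lambda(h)$ is continuous in probability under bounded convergence of $h$ in $\mu$-measure.

Finally, $\mathcal E(G^{\mu,k})\to\mathcal E(G^\mu)>0$ in probability, hence in $L^1$ by Lemma 6. The remaining claims follow. ∎

### Finite networks

Put $Z_i=\mathbb E[L_i\,|\,\mathbf z]$. The rows of $\eta$ are independent given $\mathbf z$. Hence the law $Q^N$ of $\mathbf z$ under $\mathbb Q$ is

$$Q^N=\prod_iZ_i\cdot P^{\otimes N}.\tag{4.1}$$

Put also $\rho^k_i=\frac1N\sum_j\Delta_k(z^i,z^j)$.

**Lemma 8.** *(a) For all $\zeta,\delta>0$ there is $\kappa>0$ such that, for large $N$ and all $i,k,\mathbf z$,*
$$\rho_i^k\le\kappa\ \Longrightarrow\ \mathbb P\big(\|G^i-G^{i,k}\|>\zeta\,\big|\,\mathbf z\big)\le\delta .$$

*(b) For all $\mu$, $k$ and $R,\varepsilon>0$ there is a neighbourhood $U$ of $\mu$ such that, for large $N$ and all $i,\mathbf z$,*
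$$\hat\mu_N\in U\ \text{ and }\ \sup_t|W^i_t|\le R\ \Longrightarrow\ |Z^k_i-q^k_\mu(z^i)|\le\varepsilon .$$

*Proof.* (a) By (W) and Lemma 5(a,c), for large $N$ the probability is at most
$$7\Psi(1/K)+7e_N(1)+C_K\zeta^{-2}\big(\rho_i^k+e_N(1)\big).$$
Choose $K$ large and then $\kappa$ small.

(b) Take a time grid $(t_n)$ and a finite partition $(E_l)$ such that $a^k,b^k$ are constant on each set $(t_{n-1},t_n]\times E_l\times E_{l'}$. Let $Y_l=\sum_{j:z^j\in E_l}\eta_{ij}$ and $w_n=W^i_{t_n}-W^i_{t_{n-1}}$. Then

$$L^k_i=\exp\sum_n\Big(g_n\cdot w_n-\tfrac12(t_n-t_{n-1})|g_n|^2\Big),$$

where $g_n$ is a linear function of $(\hat\mu_N(E_l),Y_l)_l$ determined by the cell of $z^i$. This expression is continuous, and it is bounded when $w$ is bounded. Evaluated at $(\mu(E_l),\Lambda(1_{E_l}))_l$, it has mean $q^k_\mu(z^i)$.

If (b) failed, it would fail along a sequence with $N\to\infty$ and $\hat\mu_N(E_l)\to\mu(E_l)$ for all $l$. Passing to a subsequence, the cell of $z^i$ is fixed and $w$ converges. By (W),

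$$\Big|\prod_{j:z^j\in E_l}\phi_{ij}(\theta)-e^{\hat\mu_N(E_l)\psi(\theta)}\Big|\le\sum_j\big|\phi_{ij}(\theta)-e^{\psi(\theta)/N}\big|\to0 .$$

So the independent variables $(Y_l)$ converge in law to $(\Lambda(1_{E_l}))$. Then $Z_i^k$ and $q_\mu^k(z^i)$ have the same limit, a contradiction. ∎

For $\mu=pP$, let $\mathbb P^\mu_i=\prod_{j\ne i}p(z^j)\cdot\mathbb P$.

**Lemma 9.** *If $\mu\ll P$, then $\max_i\mathbb E^\mu_i|Z_i-q_\mu(z^i)|\to0$. There are $\beta,C>0$ such that $\max_i\mathbb E_i^\mu Z_i^{-2\beta}\le C$ for large $N$. Consequently $\int q_\mu^{-2\beta}dP\le C$.*

*Proof.* Reveal $\eta$ and $(z^j)_{j\ne i}$ at time $0$. Under $\mathbb P_i^\mu$, the process $W^i$ is then a Brownian motion, and $G^i,G^{i,k}$ are fields with defect $e_N(1)$. Also $\mathbb E_i^\mu\rho_i^k\le\int\Delta_k\,d(P\otimes\mu)+C/N$. By Lemmas 8(a) and 6,

$$\max_i\mathbb E^\mu_i|Z_i-Z_i^k|\le\max_i\mathbb E^\mu_i|L_i-L_i^k|\to0\qquad\text{as }k,N\to\infty .$$

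For fixed $k$, Lemma 8(b) and the law of large numbers give $Z_i^k-q_\mu^k(z^i)\to0$ in probability, uniformly in $i$. Both terms have mean one, so
$$\mathbb E_i^\mu|Z_i^k-q^k_\mu(z^i)|=2\,\mathbb E_i^\mu\big(q_\mu^k(z^i)-Z_i^k\big)^+\to0 .$$
With Lemma 7 this proves the first claim.

Now use (3.3) with $\delta=1/4$, and put $G=G^i1_A$. For $s>0$, Jensen's inequality conditionally on $A$ and $\mathbf z$ gives $Z_i^{-s}\le2^{s+1}\mathbb E[\mathcal E(G)^{-s}|\mathbf z]$. Moreover

$$\mathcal E(G)^{-s}=\mathcal E(-2sG)^{1/2}\,e^{(s^2+s/2)\|G\|^2}.$$

If $(2s^2+s)T\le c$, the mean of this is at most $\sqrt5$, by Cauchy–Schwarz, Jensen's inequality in $t$, and (3.3). Take $\beta=s/2$. The last claim follows by Fatou's lemma. ∎

### Uniqueness

Let $\|\mu-\nu\|_t$ be the supremum of $|\int g\,d(\mu-\nu)|$ over $\mathcal F_t$-measurable $g$ with $|g|\le1$.

**Lemma 10.** *There is $C<\infty$ with the following property. Let $\mu,\nu\ll P$ and $0\le s\le t\le T$, and suppose that $s=0$ or that $\mu=\nu$ on $\mathcal F_s$. Then*

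$$\|Q_\mu-Q_\nu\|_t\le\big(\tfrac12+C\sqrt{t-s}\,\big)\,\|\mu-\nu\|_t .$$

*In particular, $\mu\mapsto Q_\mu$ has at most one fixed point.*

*Proof.* We use Lindeberg's replacement method on the presynaptic neurons. Since $Q_\mu$ depends on the weights only through $\psi$, we may take them i.i.d. with characteristic function $e^{\psi/N}$. Then $\chi_j\le\Psi/N$.

Let $g$ be $\mathcal F_t$-measurable with $|g|\le1$. Let $\Phi_N(y^2,\dots,y^N)$ be the expectation of $g(z^1)L_1$ when $z^j=y^j$ is frozen for $j\ge2$. By Lemma 9,

$$\int g\,dQ_\mu=\lim_N\int\Phi_N\,d\mu^{\otimes(N-1)},\tag{4.2}$$

and likewise for $\nu$. We replace $\mu$ by $\nu$ one coordinate at a time.

Fix $j$ and the $y^l$ with $l\ne j$. Write $y=y^j$, $\xi=\eta_{1j}$ and

$$G^1=G'+\Xi,\qquad\Xi_u=N^{-1}a_u(z^1,y)+\xi\,b_u(z^1,y).$$

Let $\mathbf P'$ be the law of $(z^1,\eta)$ tilted by $\mathcal E(G')$. It does not depend on $y$. Under $\mathbf P'$, the process $B=W^1-\int G'du$ is a Brownian motion, and $\xi$ keeps its law and is independent of $(z^1,B)$. We have

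$$\Phi_N=\mathbf E'[g(z^1)M_t],\qquad M_u=\exp\Big(\int_0^u\Xi\cdot dB-\frac12\int_0^u|\Xi|^2\Big).$$

The function $y\mapsto\mathbf E'[g(z^1)M_s]$ is $\mathcal F_s$-measurable, and constant if $s=0$. So its integral against $\mu-\nu$ vanishes. With $\mathbf E_\xi$ denoting integration over $\xi$ alone,

$$\Big|\int\Phi_N\,(\mu-\nu)(dy)\Big|\le\|\mu-\nu\|_t\,\sup_y\mathbf E'\big|\mathbf E_\xi(M_t-M_s)\big| .$$

Fix $K\ge1$ with $14\Psi(1/K)\le1/2$. By (3.1), the event $|\xi|>K$ contributes at most $2\mathbf P(|\xi|>K)\le1/(2N)$ to the supremum. By stochastic Fubini, the remaining part of $\mathbf E_\xi(M_t-M_s)$ is

$$\int_s^t\Big(\mathbf E_\xi\big[1_{|\xi|\le K}\,\Xi_u\big]+\mathbf E_\xi\big[1_{|\xi|\le K}(M_u-1)\,\Xi_u\big]\Big)\cdot dB_u .$$

The first term of the integrand is bounded by $C/N$, by (3.2). For fixed $\xi\in[-K,K]$, both $|\Xi_u|$ and $\|M_u-1\|_{L^2}$ are at most $C(|\xi|+1/N)$. So the second term has $L^2$ norm at most $C/N$, by Minkowski's inequality and (3.2).

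By Itô's isometry, each replacement changes the integral by at most $N^{-1}(\frac12+C\sqrt{t-s})\|\mu-\nu\|_t$. Summing over $j$ proves the inequality.

Fixed points are absolutely continuous with respect to $P$. If $C\sqrt{t_0}<1/2$, two of them agree on $\mathcal F_{t_0}$, then on $\mathcal F_{2t_0}$, and so on up to $T$. ∎

## 5. Superexponential estimates

For $V\subset\{1,\dots,N\}$, let $\mathbb P^V=\prod_{i\notin V}L_i\cdot\mathbb P$. This is the network in which the neurons of $V$ receive no input, and $\mathbb Q=\prod_{i\in V}L_i\cdot\mathbb P^V$. Under $\mathbb P^V$:

- **(P1)** The $(z^i)_{i\in V}$ are i.i.d. with law $P$. Indeed, if they are revealed at time $0$, the density is still the terminal value of a martingale starting at $1$.
- **(P2)** Given $\mathbf z$, the rows of $\eta$ indexed by $V$ have the same law as under $\mathbb P$, since the density does not involve them.
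- **(P3)** $(W^i)_{i\in V}$ is a $(\mathcal G_t)$-Brownian motion, by Girsanov's theorem.

We also use an elementary bound. Among at most $N$ independent events, each of probability at most $\delta\le1$, at least $\varepsilon N$ occur with probability at most $2^N\delta^{\varepsilon N}$.

**Proposition 11.** *For all $\varepsilon,M>0$ there is $M'$ such that the following holds for large $N$. If an event $\Gamma$ satisfies $\mathbb P^V(\Gamma)\le e^{-M'N}$ for all $V$ with $|V^c|\le\varepsilon N$, then $\mathbb Q(\Gamma)\le e^{-MN}$.*

*Proof.* Choose $\delta\le1/4$ with $2\delta^\varepsilon\le e^{-M-1}$. Take $K,c$ as in (3.3), and let $A_i=\{\sum_j\eta_{ij}^2\le K^2\}$. These events belong to $\mathcal G_0$, where $\mathbb Q=\mathbb P$, and they are independent given $\mathbf r$. So more than $\varepsilon N$ of them fail with $\mathbb Q$-probability at most $e^{-(M+1)N}$.

For fixed $V$, (P2) and (3.3) give $\mathbb E^V\exp(c\sum_{i\in V}|G_t^i|^21_{A_i})\le5^N$. By (P3), Lemma 4 applies under $\mathbb P^V$ to $(G^i1_{A_i})_{i\in V}$. It gives

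$$\mathbb Q\Big(\Gamma\cap\bigcap_{i\in V}A_i\Big)\le5^{N/2}\,\mathbb P^V(\Gamma)^\vartheta,$$

with $\vartheta>0$ independent of $N$ and $V$. Summing over $V$,
$$\mathbb Q(\Gamma)\le e^{-(M+1)N}+\big(2\sqrt5\,e^{-\vartheta M'}\big)^N .$$
Take $M'$ large. ∎

**Lemma 12.** *Let $\varepsilon\in(0,1)$ and $M,\zeta>0$.*

*(a) There is $\delta>0$ such that every measurable $u:E^2\to[0,1]$ with $\int u\,dP^{\otimes2}\le\delta$ satisfies, for large $N$,*
$$\mathbb Q\Big(\int u\,d\hat\mu_N^{\otimes2}>\varepsilon\Big)\le e^{-MN}.$$
*In particular, $\mathbb Q(\hat\mu_N(\Gamma)>\varepsilon)\le e^{-MN}$ for large $N$ if $P(\Gamma)\le\delta$.*

*(b) For every sufficiently large $k$, and for large $N$,*
$$\mathbb Q\big(\#\{i:\|G^i-G^{i,k}\|>\zeta\}>\varepsilon N\big)\le e^{-MN}.$$

*Proof.* (a) Let $|V^c|\le\varepsilon N/8$, and let $\bar u$ be the average of $u(z^i,z^j)$ over distinct $i,j\in V$. For large $N$, the event in (a) implies $\bar u>\varepsilon/2$.

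Let $n=\lfloor|V|/2\rfloor$, which is at least $N/3$ for large $N$. Following Hoeffding [H], write $\bar u$ as the average, over orderings of $V$, of means over $n$ disjoint pairs. By (P1) and convexity,
$$\mathbb E^V\delta^{-n\bar u}\le\Big(\int\delta^{-u}dP^{\otimes2}\Big)^n\le2^n .$$
Thus $\mathbb P^V(\bar u>\varepsilon/2)\le(2\delta^{\varepsilon/2})^n$. Take $\delta$ small and apply Proposition 11.

(b) Take $M'$ from Proposition 11 for $(\varepsilon/3,M+1)$. Choose $\delta$ with $2\delta^{\varepsilon/3}\le e^{-M'}$, and then $\kappa$ from Lemma 8(a). Let $\Gamma$ be the intersection of the event in (b) with $\{\frac1N\sum_i\rho_i^k\le\kappa\varepsilon/3\}$.

If $|V^c|\le\varepsilon N/3$, then on $\Gamma$ at least $\varepsilon N/3$ indices $i\in V$ satisfy both $\rho_i^k\le\kappa$ and $\|G^i-G^{i,k}\|>\zeta$. Conditioning on $\mathbf z$ and using (P2), we get $\mathbb P^V(\Gamma)\le2^N\delta^{\varepsilon N/3}$. Hence $\mathbb Q(\Gamma)\le e^{-(M+1)N}$.

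Finally, $\frac1N\sum_i\rho_i^k=\int\Delta_k\,d\hat\mu_N^{\otimes2}$. By (a), for large $k$ this exceeds $\kappa\varepsilon/3$ with $\mathbb Q$-probability at most $e^{-(M+1)N}$. ∎

## 6. The upper bound

Let $\overline{\mathcal M}\supset\mathcal M$ be the set of finitely additive probabilities on the Borel sets of $E$, with the topology generated by integrals of bounded measurable functions. It is compact by the Banach–Alaoglu theorem, and it induces the strong topology on $\mathcal M$. For $\mu\in\overline{\mathcal M}$ define

$$\underline H(\mu)=\sup_U\liminf_N\frac{-1}N\log\mathbb Q(\hat\mu_N\in U),\qquad\overline H(\mu)=\sup_U\limsup_N\frac{-1}N\log\mathbb Q(\hat\mu_N\in U).$$

Here $U$ runs over the open neighbourhoods of $\mu$ defined by finitely many test functions. Both functions are lower semicontinuous, and $\underline H\le\overline H$. Extend $H$ by $+\infty$ outside $\mathcal M$.

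**Proposition 13.** *$H\le\underline H$ on $\overline{\mathcal M}$.*

*Proof.* Suppose first that $\mu$ is not a countably additive measure absolutely continuous with respect to $P$. Then for some $\varepsilon>0$ there are sets $\Gamma$ with $\mu(\Gamma)>\varepsilon$ and $P(\Gamma)$ arbitrarily small. Lemma 12(a) gives $\underline H(\mu)=\infty$.

Now let $\mu\in\mathcal M$ with $\mu\ll P$. Fix a bounded $g$ with $\int e^gdQ_\mu=1$, and fix $\varepsilon\in(0,1/4)$ and $M>0$. Choose, in this order:

1. $\zeta>0$ with $\zeta^2\le\varepsilon$ and $\varepsilon^2/(8\zeta^2)\ge M+1$;
2. $k$ such that Lemma 12(b) holds and $\int e^gq_\mu^k\,dP\le1+\varepsilon$;
3. $R$ such that Lemma 12(a) applies to the set $\{\sup_t|W_t|>R\}$;
4. a neighbourhood $U$ of $\mu$ as in Lemma 8(b), with accuracy $\varepsilon'=\varepsilon e^{-\|g\|_\infty}$, such that $\int g\,d\nu>\int g\,d\mu-\varepsilon$ for all $\nu\in U$.

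Put $\Xi^i=G^i-G^{i,k}$. Then

$$\log(L_i/L_i^k)=\int_0^T\Xi^i\cdot dB^i+\tfrac12\|\Xi^i\|^2 .$$

For each fixed $V$, the exponential martingale inequality under $\mathbb Q$ gives

$$\mathbb Q\Big(\max_{i\in V}\|\Xi^i\|\le\zeta,\ \prod_{i\in V}L_i>e^{\varepsilon N}\prod_{i\in V}L_i^k\Big)\le e^{-\varepsilon^2N/(8\zeta^2)}\le e^{-(M+1)N}.$$

Take a union bound over $V$, and consider the set of indices with $\|\Xi^i\|\le\zeta$ and $\sup_t|W_t^i|\le R$. Outside an event of $\mathbb Q$-probability at most $3e^{-MN}$, we find a set $V$ with $|V^c|\le2\varepsilon N$ for which

$$\Gamma_V=\Big\{\prod_{i\in V}L_i\le e^{\varepsilon N}\prod_{i\in V}L_i^k,\quad\max_{i\in V}\sup_t|W^i_t|\le R\Big\}$$

holds. Fix such a $V$. Integrate out the rows in $V$ using (P2), then apply Lemma 8(b):

$$\begin{aligned}\mathbb Q(\hat\mu_N\in U,\Gamma_V)&\le e^{\varepsilon N}\,\mathbb E^V\Big[\prod_{i\in V}Z_i^k;\ \hat\mu_N\in U,\ \max_{i\in V}\sup_t|W_t^i|\le R\Big]\\&\le e^{\varepsilon N}\,\mathbb E^V\Big[\prod_{i\in V}\big(q_\mu^k(z^i)+\varepsilon'\big);\ \hat\mu_N\in U\Big].\end{aligned}$$

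If $\hat\mu_N\in U$, then $\sum_{i\in V}g(z^i)\ge N(\int g\,d\mu-\varepsilon-2\varepsilon\|g\|_\infty)$. Also $\int e^g(q_\mu^k+\varepsilon')\,dP\le1+2\varepsilon$. By (P1),

$$\mathbb Q(\hat\mu_N\in U,\Gamma_V)\le\exp\Big(-N\Big[\int g\,d\mu-4\varepsilon-2\varepsilon\|g\|_\infty\Big]\Big).$$

There are at most $e^{N\mathsf h(2\varepsilon)}$ sets $V$ with $|V^c|\le2\varepsilon N$, where $\mathsf h$ is the binary entropy function. Therefore

$$\underline H(\mu)\ge\min\Big\{M,\ \int g\,d\mu-4\varepsilon-2\varepsilon\|g\|_\infty-\mathsf h(2\varepsilon)\Big\}.$$

Let $M\to\infty$ and $\varepsilon\to0$, and take the supremum over $g$. ∎

**Proof of Theorem 1(i) and (ii).** Let $F^*$ be the closure of $F$ in $\overline{\mathcal M}$. It is compact, so a finite covering gives

$$\limsup_N\frac1N\log\mathbb Q(\hat\mu_N\in F)\le-\min_{F^*}\underline H .\tag{6.1}$$

Since $F^*\cap\mathcal M=\overline F$, Proposition 13 yields the upper bound.

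Taking $F=\mathcal M$ shows that $\underline H$, and hence $H$, has a zero. The zeros of $H$ are the fixed points of $\mu\mapsto Q_\mu$, so Lemma 10 gives (i).

If $Q\notin\overline F$, then $\underline H\ge H>0$ on $F^*$. So the minimum in (6.1) is positive. ∎

## 7. The lower bound

**Proof of Theorem 1(iii).** Let $\mu=pP$ with $I(\mu|P)<\infty$. We show that $\overline H(\mu)\le H(\mu)<\infty$. Write $p_i=p(z^i)$. By (4.1),

$$I(\mu^{\otimes N}|Q^N)=\sum_i\mathbb E_i^\mu\big[p_i\log(p_i/Z_i)\big].$$

Young's inequality $py\le p\log p-p+e^y$, with $y=\log Z_i$ and with $y=-\beta\log Z_i$, gives

$$-Z_i\le p_i\log(p_i/Z_i)\le(1+\beta^{-1})\,p_i\log^+p_i+\beta^{-1}Z_i^{-\beta}.$$

By Lemma 9, both bounds are uniformly integrable for large $N$, and $Z_i/q_\mu(z^i)\to1$ in probability, uniformly in $i$. Hence

$$\frac1NI(\mu^{\otimes N}|Q^N)\to\int p\log(p/q_\mu)\,dP=H(\mu)<\infty .$$

For a neighbourhood $U$ of $\mu$, the standard entropy inequality gives

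$$\mu^{\otimes N}(\hat\mu_N\in U)\,\log\frac1{Q^N(\hat\mu_N\in U)}\le I(\mu^{\otimes N}|Q^N)+\log2 .$$

The first factor tends to $1$ by the law of large numbers. So $\overline H(\mu)\le H(\mu)$. ∎

**Proof of Theorem 1(iv).** It suffices to prove $\overline H(\mu)\le H(\mu)$ whenever $H(\mu)<\infty$. This gives the lower bound for open sets. It also shows that $H=\underline H$ is lower semicontinuous on the compact space $\overline{\mathcal M}$, so its level sets, which lie in $\mathcal M$, are compact.

*Case (Gauss).* The variables $G_t^{\mu,k}(z)$ are Gaussian, with uniformly bounded means and variances. Lemmas 4 and 7 give $Q_\mu(\Gamma)\le CP(\Gamma)^\vartheta$ for all $\Gamma$. Hence $Q_\mu(q_\mu>s)\le Cs^{-\vartheta}$, and $\int(1\vee q_\mu)^{\vartheta/2}dQ_\mu<\infty$.

If $H(\mu)<\infty$, then (2.3) gives $\int\log^+q_\mu\,d\mu<\infty$, and so
$$I(\mu|P)\le H(\mu)+\int\log^+q_\mu\,d\mu<\infty .$$
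Thus (iii) applies. Since $H(\mu)$ and $I(\mu|P)$ are finite together, the stated formula for $H$ also follows.

*Case (Delay).* Let $H(\mu)<\infty$, and let $I_t$ denote relative entropy on $\mathcal F_t$. Consider the statement:

**(A$_t$)** There are probabilities $\mu_n=p_nP$, with each $p_n$ bounded and $\mathcal F_t$-measurable, such that $\|\mu_n-\mu\|_t\to0$ and $\limsup_nI_t(\mu_n|Q_{\mu_n})\le I_t(\mu|Q_\mu)$.

It suffices to prove (A$_T$), because then (iii) gives $\overline H(\mu)\le\liminf_n\overline H(\mu_n)\le H(\mu)$. Statement (A$_0$) follows by truncating and normalizing the density, since $Q_\nu=P$ on $\mathcal F_0$ for all $\nu$. We show that (A$_s$) implies (A$_t$) for $s<t\le(s+\tau_0)\wedge T$.

Let $\mu_n=p_nP$ be given by (A$_s$), and write $P_s$ for conditional expectation given $\mathcal F_s$ under $P$. Let $p$ be the density of $\mu$ on $\mathcal F_s$. Put
$$v=P_t[q_\mu]/P_s[q_\mu],\qquad v_n=P_t[q_{\mu_n}]/P_s[q_{\mu_n}].$$

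By (4.2) and (Delay), for $\nu\ll P$ the restriction of $Q_\nu$ to $\mathcal F_t$ depends only on the restriction of $\nu$ to $\mathcal F_s$. So Lemma 10, applied to $\mu_n$ and $pP$, gives $\|Q_{\mu_n}-Q_\mu\|_t\to0$. Thus $v_n\to v$ in probability. By Scheffé's lemma, $v_n\to v$ and $p_nv_n\to pv$ in $L^1(P)$.

If $u\ge0$ is $\mathcal F_t$-measurable with $P_s[u]=1$, and $\nu=p_nuP$, the chain rule gives

$$I_t(\nu|Q_\nu)=I_s(\mu_n|Q_{\mu_n})+\mathcal J_n(u),\qquad\mathcal J_n(u)=\int p_nu\log(u/v_n)\,dP .\tag{7.1}$$

Likewise, write the density of $\mu$ on $\mathcal F_t$ as $pv\rho$, with $P_s[v\rho]=1$. Then
$$I_t(\mu|Q_\mu)=I_s(\mu|Q_\mu)+\mathcal J,\qquad\mathcal J=\int pv\rho\log\rho\,dP<\infty .$$
So we need bounded $u_n$ as in (7.1), with $p_nu_n\to pv\rho$ in $L^1$ and $\mathcal J_n(u_n)\to\mathcal J$.

*Step 1: making $u_n/v_n$ bounded.* Set

$$\rho_m=\Big(1-\frac1m\Big)\Big(\rho\wedge m+P_s[v(\rho-m)^+]\Big)+\frac1m,\qquad u_{n,m}=\frac{v_n\rho_m}{P_s[v_n\rho_m]}.$$

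Then $P_s[v\rho_m]=1$, $\ 1/m\le\rho_m\le(\rho\wedge m)+1$, and $\rho_m\to\rho$ almost surely. For fixed $m$, the denominator lies in $[1/m,m+1]$ and tends to $1$ in probability. Hence, as $n\to\infty$,
$$p_nu_{n,m}\to pv\rho_m\ \text{ in }L^1,\qquad\mathcal J_n(u_{n,m})\to\int pv\rho_m\log\rho_m\,dP .$$
As $m\to\infty$, these limits tend to $pv\rho$ and $\mathcal J$ by dominated convergence. A diagonal choice $u_n=u_{n,m(n)}$ therefore has the two required convergence properties, and each $u_n/v_n$ is bounded.

*Step 2: making $u_n$ bounded.* Fix $n$, write $u=u_n$, and set $u^R=u\wedge R+P_s[(u-R)^+]$. Then $u^R$ is bounded, $P_s[u^R]=1$, $u^R\le u+1$, and $u^R\to u$ almost surely. Moreover

$$-v_n\le u^R\log(u^R/v_n)\le2u\log^+(2u/v_n)+2\log^+(2/v_n).$$

The right side is $P$-integrable. For the first term, this is because $u/v_n$ is bounded. For the second, use
$$\log^+(1/v_n)\le\log^+P_s[q_{\mu_n}]+\log^+\big(1/P_t[q_{\mu_n}]\big),$$
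Jensen's inequality, and the negative moment in Lemma 9. Since $p_n$ is bounded, dominated convergence gives $\mathcal J_n(u^R)\to\mathcal J_n(u)$ and $p_nu^R\to p_nu$ in $L^1$ as $R\to\infty$. Choosing $R=R(n)$ large proves (A$_t$). ∎

## 8. Consequences

**Proof of Corollary 2.** (a) This follows from Theorem 1(ii), Markov's inequality and the Borel–Cantelli lemma.

(b) By exchangeability, $\mathbb E_{\mathbb Q}\prod_lg_l(z^l)$ differs by $O(1/N)$ from $\mathbb E_{\mathbb Q}\prod_l\int g_l\,d\hat\mu_N$. Each factor converges in probability by Theorem 1(ii).

(c) Sufficiency is (a). Conversely, let $P$ be Wiener measure, $a=0$ and $b=1$. Then $X_T^i=B_T^i+T\sum_j\eta_{ij}$, so

$$\mathbb E_{\mathbb Q}\int e^{\mathrm i\theta x_T}d\hat\mu_N=e^{-\theta^2T/2}\,\mathbb E\,e^{\mathrm i\theta T\sum_j\eta_{1j}} .$$

If $\hat\mu_N$ converges, Lévy's continuity theorem shows that the row sums converge in law, which is (W). The same identity recovers $\psi$ from the limit. ∎

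**Proof of Theorem 3.** (A) Take $D$ to be a point, $\bar\tau=0$, $a=0$, $b_t(x,x')=S(x_t')/\lambda$ and $\eta=J$. By Girsanov's theorem, $Q_\mu$ is the law of the solution of $dX=(f(X)+\lambda G^\mu)dt+\lambda\,dB$, with $G^\mu$ independent of $(X_0,B)$. So the laws described in (A) are exactly the fixed points of $\mu\mapsto Q_\mu$. Apply Theorem 1 and Corollary 2.

(B) Run $k$ copies of (2.2) with the same $J$ and with independent noises and initial values. Together they form a network as in Section 2, with $d=k$ and reference law $P^{\otimes k}$. Let $Q^{(k)}$ be its limit.

Let $\Theta^{n}_N$ be the law of $(X^1,\dots,X^n)$ given $J$. Up to the order of coordinates, $\mathbb E[(\Theta_N^n)^{\otimes k}]$ is the law of $n$ neurons of the replicated network. By Corollary 2(b), it converges to $(Q^{(k)})^{\otimes n}$.

The case $k=1$ gives tightness of the random measures $\Theta_N^n$. Moment measures determine the law of a random probability. So $\Theta_N^1$ converges in distribution to some $\Theta$ with $\mathbf E\,\Theta^{\otimes k}=Q^{(k)}$, and $\Theta_N^n$ converges to the product of $n$ independent copies of $\Theta$.

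The measure $\Theta$ is deterministic if and only if $Q^{(2)}=Q\otimes Q$. By uniqueness, this means that $Q\otimes Q$ is a fixed point for $k=2$.

Put $h_t(x)=\lambda^{-1}\int_0^tS(x_s)\,ds$, and let $\Lambda$ have control measure $Q\otimes Q$. Under $Q_{Q\otimes Q}$, each coordinate has law $Q$, and the two components of $W$ are $B^1+Y^1$ and $B^2+Y^2$, where
$$Y_t^1=\Lambda(h_t\otimes1),\qquad Y_t^2=\Lambda(1\otimes h_t).$$
Here $B^1$, $B^2$, $\Lambda$ and the two initial values are independent. Each coordinate determines, and is determined by, its initial value and its component of $W$. Dividing by the Gaussian characteristic functions, we see that $Q\otimes Q$ is a fixed point if and only if $Y^1$ and $Y^2$ are independent.

In case (Gauss), these processes are jointly Gaussian, with
$$\operatorname{Cov}(Y_t^1,Y_s^2)=\varsigma^2\int h_t\,dQ\int h_s\,dQ .$$
This vanishes identically if and only if $\varsigma\int S(x_t)\,dQ=0$ for all $t$.

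Otherwise $\psi$ has a nonzero Lévy measure $\mathsf n$. Away from the origin, the Lévy measure of $(Y_t^1,Y_t^2)$ is the image of $\mathsf n\otimes Q\otimes Q$ under $(y,x,x')\mapsto(yh_t(x),yh_t(x'))$. Independence would force this measure to live on the coordinate axes, so that $h_t=0$ $Q$-almost surely for every $t$. By continuity, $S(x_T)=0$ $Q$-almost surely. This is impossible, because $Q$ is equivalent to $P$, the law of $x_T$ under $P$ has full support, and $S\not\equiv0$. ∎
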